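\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\off}[1]{\|#1\|_{B_1\to B_2}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The optimal Davies-Gaffney-Grigor'yan Lemma on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best possible Davies-Gaffney-Grigor'yan estimate on weighted graphs with possibly unbounded Laplacian. It is found up to an absolute constant for all times, distances and jump sizes, and up to a factor $1+o(1)$ when the distance is large compared to the jump size. In particular, the estimate of Bauer, Hua and Yau can be improved by a polynomial factor.
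\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{Introduction}
On a manifold, the heat that passes between two sets is controlled by their distance, whatever the geometry. This is the Davies-Gaffney-Grigor'yan Lemma (DGG Lemma) \cite{Gaf,Dav92,Gri}.

\begin{lemma}[Davies-Gaffney-Grigor'yan]
If $p_t$ is the minimal heat kernel of a complete Riemannian manifold and $\lambda$ is the bottom of its spectrum, then measurable sets $B_1,B_2$ at distance $r$ satisfy
\[
\int_{B_1}\int_{B_2}p_t(x,y)\,dx\,dy\le\sqrt{\mathrm{vol}(B_1)\mathrm{vol}(B_2)}\;e^{-\lambda t-r^2/4t}.
\]
\end{lemma}

On graphs, as Davies \cite{Dav93} and Pang \cite{Pang} discovered, the Gaussian exponent has to be replaced by
\[
\zeta(t,d)=d\arcsinh(d/t)-\eta(t,d),\qquad\text{where }\ \eta(t,d)=\sqrt{t^2+d^2}-t .
\]
Building on Delmotte \cite{Del}, Bauer, Hua and Yau \cite[Theorem 1.1]{BHY1} proved a DGG Lemma for graphs whose weighted degree is bounded by $D_m$. For sets at combinatorial distance $d$ it has the decay factor
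\begin{equation}\label{e:BHY1}
\exp\big(-(1-\gamma)\lambda t-\zeta(C_\gamma D_mt+1,d)\big),\qquad 0<\gamma<1,\quad C_\gamma\ge1 .
\end{equation}
In \cite{BHY2} they removed the losses in \eqref{e:BHY1} and allowed unbounded Laplacians. Write $\off T$ for the operator norm of $\one_{B_2}T\one_{B_1}$. Their result is that
\begin{equation}\label{e:BHY2}
\off{e^{t\Delta}}\le\exp\big(-\lambda t-\zeta(t/s^2,r/s)\big)
\end{equation}
if $B_1,B_2$ are at distance $r$ in an intrinsic metric of finite jump size $s$. Versions for simplicial complexes and magnetic Schr\"odinger operators are in \cite{HL,BK}, and \cite{Rose} is a recent survey. To our knowledge \eqref{e:BHY2} is the best general estimate in the literature.

The lattice $\Z$ shows that the exponent in \eqref{e:BHY2} is right to leading order. It is natural to ask for the smallest function that can stand on the right hand side. On manifolds one gains a factor of order $\sqrt t/r$ from the finite propagation speed of waves, as in Cheeger, Gromov and Taylor \cite{CGT}. For bounded graph Laplacians, Chebyshev polynomials can take the place of waves, as in Carne \cite{Carne}. Neither tool is available for unbounded graph Laplacians.

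In this paper we answer the question up to an absolute constant in all cases, and asymptotically exactly when $r/s$ is large. Instead of the integral maximum principle we use an optimal estimate for the resolvent, which we integrate along suitable contours.

\subsection{Main results and organization of the paper}
The definitions are collected in Section \ref{s:setting}. We work with \emph{admissible} pseudo metrics $\rho$, a class that contains all intrinsic metrics. Put
\[
\ell(y)=\arccosh(1+y),
\]
and for $a>0$ let $d_a$ be the path distance in which the edge $x\sim y$ has length $\ell(a\rho^2(x,y))$.

\begin{thm}[DGG Lemma on graphs]\label{t:main}
Let $G$ be a weighted graph with an admissible pseudo metric $\rho$, and let $B_1,B_2$ be disjoint nonempty sets of vertices. Then for all $t,a>0$,
\begin{equation}\label{e:main}
\off{e^{t\Delta}}\le\min\Big\{1,\frac2{\sqrt{\pi at}}\Big\}\exp\big(-\lambda t+at-d_a(B_1,B_2)\big).
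\end{equation}
If $\rho$ has jump size at most $s<\infty$ and $r=\rho(B_1,B_2)>0$, then
\begin{equation}\label{e:main2}
\off{e^{t\Delta}}\le\min\Big\{1,\frac2{\sqrt{\pi\,\eta(t/s^2,r/s)}}\Big\}\exp\big(-\lambda t-\zeta(t/s^2,r/s)\big).
\end{equation}
\end{thm}

The quantity $\eta(t/s^2,r/s)$ is comparable to $\min\{r^2/t,r/s\}$. Thus \eqref{e:main2} is never worse than \eqref{e:BHY2}, and it is better by an unbounded factor. In the setting of \cite{BHY1} we get the following.

\begin{coro}\label{c:bounded}
Suppose that $D_m<\infty$. Let $d=d(B_1,B_2)\ge1$ and $\tau=(D_m-\lambda)t$. Then
\[
\sum_{x\in B_1}\sum_{y\in B_2}p_t(x,y)m(x)m(y)\le\sqrt{m(B_1)m(B_2)}\,\min\Big\{1,\frac2{\sqrt{\pi\eta(\tau,d)}}\Big\}e^{-\lambda t-\zeta(\tau,d)} .
\]
For all values of $D_m>\lambda\ge0$, $t>0$ and $d$, this is best possible up to an absolute constant.
\end{coro}

\begin{rem}
\begin{enumerate}[(a)]
\item Without the factor $2/\sqrt{\pi at}$, estimate \eqref{e:main} is what Davies' method \cite{Dav93} gives. The distance $d_a$ is of Agmon type, compare \cite{KP}.
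\item An upper bound of the same order as in Corollary \ref{c:bounded} can also be read off from Carne's formula \cite{Carne}. The point of Theorem \ref{t:main} is that no bound on the Laplacian is needed.
\end{enumerate}
\end{rem}

We turn to optimality. For $t>0$ and $r\ge1$ let $\Phi(t,r)$ be the smallest number such that
\[
\off{e^{t\Delta}}\le e^{-\lambda t}\,\Phi(t,r)
\]
for all weighted graphs, all admissible $\rho$ of jump size at most $1$, and all sets with $\rho(B_1,B_2)\ge r$. This one function covers every jump size. Indeed, the rescaling $(\mu,\rho)\mapsto(s^2\mu,\rho/s)$ shows that the best bound for jump size $s\le r$ is $\Phi(t/s^2,r/s)$. For $r<s\le\infty$ we may replace $\rho$ by $\min\{\rho,r\}$, so the best bound is $\Phi(t/r^2,1)$. We write
\begin{equation}\label{e:par}
r=n+\alpha,\quad n=\lfloor r\rfloor,\qquad N=\eta(t,n).
\end{equation}

\begin{thm}[Order of the optimal bound]\label{t:order}
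There is an absolute constant $c>0$ such that for all $t>0$ and $r\ge1$,
\[
c\,\Psi(t,r)\le\Phi(t,r)\le4\,\Psi(t,r),\qquad
\Psi(t,r):=\frac{e^{-\zeta(t,n)}}{(1+n\alpha^2/t)\sqrt{1+N}} .
\]
The lower bound remains true if $\lambda\ge0$ is prescribed and one only allows infinite locally finite graphs, intrinsic pseudo metrics and characteristic functions of finite sets.
\end{thm}

For large $r$ we also find the constant. Define
\begin{equation}\label{e:K}
K(a)=\min_{0<\theta<1}\frac{e^{2(\ell(a)-\ell(\theta a))}}{2(1-\theta^2)},\qquad
\mathcal A(x)=\inf_\psi\ \sup_{\xi\in\R}\big|e^{-\xi^2/2}-\psi(\xi)\big|,
\end{equation}
where $\psi$ runs over the even entire functions of exponential type at most $x$. The function $K$ increases from $K(0+)=1/2$ to $K(\infty)=2$.

\begin{thm}[Asymptotics of the optimal bound]\label{t:asym}
Let $r\to\infty$, and let $t>0$ vary with $r$.
\begin{enumerate}[(a)]
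\item If $N\to\infty$, then with $a=N/t$,
\[
\Phi(t,r)=(1+o(1))\,K(a)\sqrt{\frac{a+2}{2\pi(a+1)N}}\ \exp\big(-\zeta(t,n)-\ell(a\alpha^2)\big).
\]
\item If $r/\sqrt t\to x\in[0,\infty)$, then $\Phi(t,r)\to\mathcal A(x)$.
\end{enumerate}
In both cases the lower bound comes from infinite locally finite graphs, intrinsic pseudo metrics and single vertices.
\end{thm}

\begin{rem}
\begin{enumerate}[(a)]
\item Every sequence with $r\to\infty$ has a subsequence of type (a) or (b). So Theorem \ref{t:asym} covers all times. Here, unlike in Theorem \ref{t:order}, the value of $\lambda$ is not prescribed.
\item In the Gaussian range, where $r^2/t\to\infty$ and $r/t\to0$, part (a) reads
\[
\Phi(t,r)=(1+o(1))\frac{\sqrt t}{r\sqrt{2\pi}}\,e^{-\zeta(t,r)} .
\]
\item If $r$ is fixed and not an integer, then $\Phi(t,r)$ is of order $t^{n+1}$ as $t\to0$, whereas \eqref{e:BHY2} gives $t^r$.
\item For bounded $r$ we do not know the exact value of $\Phi$, except in Proposition \ref{p:two}.
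\end{enumerate}
\end{rem}

Section \ref{s:res} contains the resolvent estimate and the graphs on which it is an equality. In Section \ref{s:DGG} we derive the DGG Lemma from it. Theorems \ref{t:order} and \ref{t:asym} are proved in Section \ref{s:opt}.

\subsection{Setting}\label{s:setting}
A weighted graph $G=(V,\mu,m)$ consists of a countable set $V$, a measure $m:V\to(0,\infty)$, and symmetric weights $\mu_{xy}\ge0$ with $\mu_{xx}=0$ and $\deg(x)=\sum_y\mu_{xy}<\infty$. We write $x\sim y$ if $\mu_{xy}>0$. All graphs are connected, but they need not be locally finite. The combinatorial distance is $d$, and $D_m=\sup_x\deg(x)/m(x)$. Norms and inner products are those of $\ell^2(V,m)$.

Let $-\Delta$ be the operator associated with the closure of the form
\[
Q(f)=\frac12\sum_{x,y}\mu_{xy}|f(x)-f(y)|^2
\]
on finitely supported functions, and let $\lambda$ be the bottom of its spectrum. The kernel $p_t$ of $e^{t\Delta}$ is the minimal heat kernel, and
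\[
\sum_{x\in B_1}\sum_{y\in B_2}p_t(x,y)m(x)m(y)\le\sqrt{m(B_1)m(B_2)}\,\off{e^{t\Delta}} .
\]

The jump size of a pseudo metric $\rho$ is $\sup_{x\sim y}\rho(x,y)$. One calls $\rho$ \emph{intrinsic} \cite{FLW} if $\sum_y\mu_{xy}\rho^2(x,y)\le m(x)$ for all $x$. We call $\rho$ \emph{admissible} if
\begin{equation}\label{e:adm}
\sum_{x,y}\mu_{xy}\rho^2(x,y)h(x)h(y)\le\|h\|^2\qquad\text{for all finitely supported }h\ge0 .
\end{equation}
Intrinsic pseudo metrics are admissible because $2h(x)h(y)\le h(x)^2+h(y)^2$.

For finite $\Omega\subset V$ let $\Delta_\Omega$ be the Dirichlet Laplacian, and put
\[
H=-\Delta_\Omega-\lambda\ge0 .
\]
Along an exhaustion of $V$ the semigroups $e^{t\Delta_\Omega}$ converge strongly to $e^{t\Delta}$, see \cite{KL}. To bound $e^{\lambda t}\off{e^{t\Delta}}$ it is therefore enough to bound $\off{e^{-tH}}$ independently of $\Omega$. From now on $\rho$ is admissible and $B_1,B_2$ are disjoint and nonempty.

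\section{Resolvent estimates on graphs}\label{s:res}
\subsection{Edge lengths}
For $0<c\le1$ and $y\ge0$ define
\[
\ell_c(y)=\arcsinh\sqrt{y^2+2cy},\qquad\text{so that}\qquad\sqrt{c^2+\sinh^2\ell_c(y)}-c=y .
\]
Then $\ell_c\le\ell_1=\ell$.

\begin{lemma}\label{l:ell}
\begin{enumerate}[(a)]
\item The function $y\ell_c'(y)$ is increasing with values in $(0,1)$. Hence, for $0<\theta<1$, the difference $\ell_c(y)-\ell_c(\theta y)$ increases with $y$ and is at most $\log(1/\theta)$.
\item We have $\ell_c(y/c)\ge\ell(y)$ and $\ell_c(y)\ge\ell(y)+\log c$.
\item Let $c^2\ge3/4$ and $b>0$. If finitely many $\delta_i\in[0,1]$ have sum at least $r$, and $n=\lfloor r\rfloor$, $\alpha=r-n$, then
\[
\sum_i\ell_c(b\delta_i^2)\ge n\ell_c(b)+\ell_c(b\alpha^2)\ge r\ell_c(b).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
With $u=c+y$ we have
\[
y\ell_c'(y)=\sqrt{\frac y{y+2c}}\cdot\frac u{\sqrt{u^2+1-c^2}},
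\]
which gives (a). The first inequality in (b) is clear from the definition. It implies $\ell_c(y)\ge\ell(cy)$, and the second follows from (a).

For (c) put $y=b\delta^2$. The derivative of $\ell_c(b\delta^2)$ in $\delta$ is
\[
2\sqrt b\,u\,\big((u+c)(u^2+1-c^2)\big)^{-1/2}.
\]
Its derivative in $u$ is nonpositive exactly when $(1-c^2)(u+2c)\le u^3$. This holds since $(1-c^2)(u+2c)\le3(1-c^2)u\le c^2u\le u^3$. Thus $\ell_c(b\delta^2)$ is increasing and concave in $\delta$, and it vanishes at $0$. We may decrease the $\delta_i$ so that their sum is $r$. If two of them lie in $(0,1)$, we move them apart, keeping their sum, until one reaches $0$ or $1$. This does not increase $\sum_i\ell_c(b\delta_i^2)$. Repeating this gives the first inequality, and the second is concavity again.
\end{proof}

\subsection{The resolvent estimate}
We conjugate $H$ by an exponential weight, as in Combes and Thomas \cite{CT} and Davies \cite{Dav93}, and locate the numerical range. Complex parameters were used in the study of Davies-Gaffney estimates by Coulhon and Sikora \cite{CS}.

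\begin{lemma}\label{l:range}
Let $|\beta|<\pi/2$, $c=\cos\beta$ and $b>0$. Suppose that $\omega:V\to\R$ and $\gamma:V\to[0,1]$ satisfy
\[
|\omega(x)-\omega(y)|\le\ell_c\big(b\gamma(x)\gamma(y)\rho^2(x,y)\big)\qquad\text{for all }x\sim y .
\]
Then every complex function $v$ supported in $\Omega$ satisfies
\[
\re\big[e^{-i\beta}(e^\omega He^{-\omega}v,v)\big]\ge-b\|\gamma v\|^2 .
\]
\end{lemma}
\begin{proof}
Write $v=|v|e^{i\varphi}$ and $w_{xy}=\omega(x)-\omega(y)+i(\varphi(y)-\varphi(x))$. By the symmetry of $\mu$,
\[
(e^\omega He^{-\omega}v,v)=Q(|v|)-\lambda\|v\|^2-\sum_{x,y}\mu_{xy}|v(x)||v(y)|(\cosh w_{xy}-1),
\]
and $Q(|v|)\ge\lambda\|v\|^2$. For real $l$ and $\phi$, Cauchy-Schwarz gives
\begin{equation}\label{e:CS}
\begin{split}
\re\big[e^{-i\beta}(\cosh(l+i\phi)-1)\big]&=c\cosh l\cos\phi+\sin\beta\sinh l\sin\phi-c\\
&\le\sqrt{c^2+\sinh^2l}-c .
\end{split}
\end{equation}
For $l=\re w_{xy}$ and $x\sim y$ the right hand side is at most $b\gamma(x)\gamma(y)\rho^2(x,y)$. Now apply \eqref{e:adm} to $h=\gamma|v|$.
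\end{proof}

The function $\gamma$ allows us to shorten the edges at $B_1$ and $B_2$. In return we get coercivity on these two sets, which is the only place where it is needed.

\begin{prop}\label{p:res}
Let $|\beta|<\pi/2$, $c=\cos\beta$, and let $z\in\mathbb C$ satisfy $b:=\re(e^{-i\beta}z)>0$. For $0<\theta\le1$ put $\gamma=\theta$ on $B_1\cup B_2$ and $\gamma=1$ elsewhere. Let $D_\theta$ be the path distance between $B_1$ and $B_2$ for the edge lengths $\ell_c(b\gamma(x)\gamma(y)\rho^2(x,y))$. Then for $\theta<1$,
\begin{equation}\label{e:res}
\off{(H+z)^{-1}}\le\frac{e^{-D_\theta}}{2b(1-\theta^2)} .
\end{equation}
Moreover $D_\theta\ge D_1-2\log(1/\theta)$. If the jump size is at most $1$, then also $D_\theta\ge D_1-2(\ell_c(b)-\ell_c(\theta b))$.
\end{prop}
\begin{proof}
The operator $H+z$ is invertible because $H\ge0$ and $b>0$. Let $\omega(x)$ be the minimum of $D_\theta$ and the path distance from $B_1$ to $x$. Then $\omega=0$ on $B_1$ and $\omega=D_\theta$ on $B_2$. For $f$ supported in $B_1\cap\Omega$ put $v=e^\omega(H+z)^{-1}f$, so that $e^\omega(H+z)e^{-\omega}v=f$. By Lemma \ref{l:range}, with $\epsilon=b(1-\theta^2)$,
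\[
\epsilon\big(\|\one_{B_1}v\|^2+\|\one_{B_2}v\|^2\big)\le|(f,v)|\le\frac{\|f\|^2}{4\epsilon}+\epsilon\|\one_{B_1}v\|^2 .
\]
Hence $\|\one_{B_2}v\|\le\|f\|/(2\epsilon)$, which is \eqref{e:res}.

To compute $D_\theta$ it suffices to consider paths whose inner vertices lie outside $B_1\cup B_2$. Along such a path the factor $\theta$ occurs twice, once for each endpoint. By Lemma \ref{l:ell}(a), each occurrence shortens the path by at most $\log(1/\theta)$, and by at most $\ell_c(b)-\ell_c(\theta b)$ if the jump size is at most $1$.
\end{proof}

Suppose that the jump size is at most $1$ and $\rho(B_1,B_2)\ge r=n+\alpha$. Taking $\beta=0$ and using Lemma \ref{l:ell}(c), we obtain for all $a>0$
\begin{equation}\label{e:Rstar}
\off{(H+a)^{-1}}\le R^*(a):=\frac{K(a)}a\exp\big(-n\ell(a)-\ell(a\alpha^2)\big).
\end{equation}

We record some properties of $K$. Since $y\ell'(y)=\tanh(\ell(y)/2)$, the logarithm of the expression in \eqref{e:K} has $\theta$-derivative
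\[
\frac2\theta\Big(\frac{\theta^2}{1-\theta^2}-\tanh\frac{\ell(\theta a)}2\Big).
\]
This is negative near $0$ and positive near $1$. So the minimum is attained, at a point where
\begin{equation}\label{e:theta}
\tanh\frac{\ell(\theta a)}2=\frac{\theta^2}{1-\theta^2}.
\end{equation}
By Lemma \ref{l:ell}(a), $K$ is increasing, $1/2\le K\le2$, and
\begin{equation}\label{e:KLip}
|\log K(a')-\log K(a)|\le2|\log(a'/a)| .
\end{equation}
The limits of $K$ at $0$ and $\infty$ follow from $\ell(0)=0$ and $1+2y\le e^{\ell(y)}\le2+2y$.

\subsection{Extremal graphs}
\begin{prop}\label{p:ext}
For every $r\ge2$ and $a>0$ there is a finite weighted path, with vertices at points $0=x_0<\dots<x_L=r$ of $\R$, such that $\rho(i,j)=|x_i-x_j|$ is admissible, has jump size $1$, and gives equality in \eqref{e:Rstar} for $\Omega=V$, $B_1=\{0\}$ and $B_2=\{L\}$.
\end{prop}
\begin{proof}
Write $\delta_j=x_j-x_{j-1}$. If $\alpha=0$, take $L=n$ and all $\delta_j=1$. Otherwise take $L=n+1$, $\delta_2=\alpha$ and $\delta_j=1$ for $j\ne2$. Let $\theta$ be a minimizer in \eqref{e:K}. Put $\gamma_0=\gamma_L=\theta$ and $\gamma_j=1$ for $0<j<L$. Define
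\[
l_j=\ell(a\gamma_{j-1}\gamma_j\delta_j^2),\quad T_j=\tanh\frac{l_j}2,\quad
\mu_{j-1,j}=\frac1{\sinh l_j},\quad m(j)=\frac{T_j+T_{j+1}}{a\gamma_j^2},
\]
with $T_0=T_{L+1}=0$. The graph is finite, so $\lambda=0$ and $H=-\Delta$.

Since $\mu_{j-1,j}\,a\gamma_{j-1}\gamma_j\delta_j^2=T_j$, we have $\sum_i\mu_{ij}\rho^2(i,j)\gamma_i=m(j)\gamma_j$. Together with $2h_ih_j\le h_i^2\gamma_j/\gamma_i+h_j^2\gamma_i/\gamma_j$, this shows that $\rho$ is admissible.

Let $u(j)=\exp(-l_1-\dots-l_j)$. From $(1-e^{\pm l})/\sinh l=\mp1-\tanh(l/2)$ we get
\[
m(j)\frac{(H+a)u(j)}{u(j)}=
\begin{cases}
1-T_1+T_1/\theta^2,&j=0,\\
0,&0<j<L,\\
-1-T_L+T_L/\theta^2,&j=L.
\end{cases}
\]
By \eqref{e:theta}, $T_1=T_L=\theta^2/(1-\theta^2)$. So the first value is $2$, the last is $0$, and $m(0)=m(L)=1/(a(1-\theta^2))$. Hence $(H+a)^{-1}\one_{\{0\}}=\frac12m(0)u$, and
\[
\off{(H+a)^{-1}}=\frac{u(L)}{2a(1-\theta^2)}=\frac{e^{-(n-2)\ell(a)-2\ell(\theta a)-\ell(a\alpha^2)}}{2a(1-\theta^2)}=R^*(a).\qedhere
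\]
\end{proof}

\section{Davies-Gaffney-Grigor'yan Lemma}\label{s:DGG}
Along a parabola around the spectrum, the resolvent decays at least at the rate that we found at its vertex. This gives the following substitute for the finite propagation speed.

\begin{prop}\label{p:calc}
Let $k>0$ and $a=k^2/2$. Let $\psi$ be an even entire function with $\psi(w)=O(|w|^{-2})$ in the strip $|\im w|\le k$. Then
\[
\off{\psi(\sqrt{2H})}\le\frac2{\pi k}\,e^{-d_a(B_1,B_2)}\int_\R|\psi(\xi+ik)|\,d\xi .
\]
\end{prop}
\begin{proof}
For $y\ge0$, integrate the odd function $2w\psi(w)/(w^2-2y)$ over the boundary of the strip. Its residues add up to $2\psi(\sqrt{2y})$, and the two boundary lines contribute equally. Therefore
\[
\psi(\sqrt{2H})=\frac1{2\pi}\int_\R\psi(\xi-ik)\,(k+i\xi)\,(H+z_\xi)^{-1}d\xi,\qquad z_\xi=\tfrac12(k+i\xi)^2 .
\]
We apply Proposition \ref{p:res} to $z_\xi$ with $\beta=\arg(k+i\xi)$ and $\theta=1/\sqrt2$. Here $|k+i\xi|=k/c$ and $b=a/c$. By Lemma \ref{l:ell}(b), $D_1\ge d_a(B_1,B_2)$. Hence
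\[
|k+i\xi|\,\off{(H+z_\xi)^{-1}}\le\frac kc\cdot\frac2b\,e^{-D_1}\le\frac4k\,e^{-d_a(B_1,B_2)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $\psi(w)=e^{-tw^2/2}$ the integral in Proposition \ref{p:calc} equals $e^{at}\sqrt{2\pi/t}$. This gives
\[
\off{e^{-tH}}\le\frac2{\sqrt{\pi at}}\,e^{at-d_a(B_1,B_2)}.
\]
Next apply Lemma \ref{l:range} with $\beta=0$, $b=a$, $\gamma=1$ and $\omega=\min\{d_a(B_1,\cdot),d_a(B_1,B_2)\}$. It yields $\|e^\omega e^{-tH}e^{-\omega}\|\le e^{at}$, and so the same bound holds with $1$ in place of $2/\sqrt{\pi at}$. This proves \eqref{e:main}.

For \eqref{e:main2} we may rescale so that $s=1$. Choose $a=\eta(t,r)/t$. Then $\ell(a)=\arcsinh(r/t)$, and Lemma \ref{l:ell}(c) gives $at-d_a(B_1,B_2)\le at-r\ell(a)=-\zeta(t,r)$.
\end{proof}

\begin{proof}[Proof of the estimate in Corollary \ref{c:bounded}]
For finitely supported $h\ge0$,
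\[
\sum_{x,y}\mu_{xy}h(x)h(y)=\sum_x\deg(x)h(x)^2-Q(h)\le(D_m-\lambda)\|h\|^2 .
\]
So $D_m>\lambda$, and $\rho=d/\sqrt{D_m-\lambda}$ is admissible with jump size $s=1/\sqrt{D_m-\lambda}$. Now use \eqref{e:main2}. Optimality is proved at the end of Section \ref{s:order}.
\end{proof}

\section{Optimality of the Davies-Gaffney-Grigor'yan Lemma}\label{s:opt}
In this section we use the notation \eqref{e:par} and put
\[
a=N/t=\sqrt{1+n^2/t^2}-1,\qquad\kappa=\ell(a).
\]
Then $\sinh\kappa=n/t$ and $at-n\kappa=-\zeta(t,n)$.

\subsection{The order of the optimal bound}\label{s:order}
On $\Z$ with $m=1$ and edge weights $1/2$, the heat kernel is $q_t(|x-y|)$, where $q_t(j)=e^{-t}I_j(t)$ and $I_j$ is the modified Bessel function. We use two known facts. First, by Pang \cite[Theorem 3.5]{Pang}, in the form stated in \cite[Section 5]{BHY2},
\begin{equation}\label{e:Pang}
q_t(j)\ge c\,\max\{t,j\}^{-1/2}e^{-\zeta(t,j)}\qquad(j\ge1,\ t>0).
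\end{equation}
Second, the first passage time from $0$ to $n$ has the density $u\mapsto\frac nuq_u(n)$, see \cite[XIV.6]{Fel}. In this subsection $c$ denotes positive absolute constants.

\begin{proof}[Proof of Theorem \ref{t:order}]
By \eqref{e:main} and Lemma \ref{l:ell}(c),
\[
\Phi(t,r)\le\min\{1,2/\sqrt{\pi N}\}\,e^{-\zeta(t,n)-\ell(a\alpha^2)} .
\]
The minimum is at most $2/\sqrt{1+N}$. Since $n/t\le a+1$, we also have $1+n\alpha^2/t\le2(1+2a\alpha^2)\le2e^{\ell(a\alpha^2)}$. This proves the upper bound.

For the lower bound we first use graphs with $\lambda=0$ and $m=1$ whose vertices lie in $\R$. In each of them $\rho(x,y)=|x-y|$ is intrinsic with jump size $1$. We estimate the ratio
\[
\mathcal R=\big(m(B_1)m(B_2)\big)^{-1/2}\sum_{x\in B_1}\sum_{y\in B_2}p_t(x,y)m(x)m(y).
\]

\textbf{Case 1.} $t\ge n$. On $\Z$ let $M=\lceil t/(n+\sqrt t)\rceil$ and
\[
B_1=\{1-M,\dots,0\},\qquad B_2=\{\lceil r\rceil,\dots,\lceil r\rceil+M-1\}.
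\]
Since $t/(n+\sqrt t)\ge1/2$, the distances that occur are $n+j$ with
\[
0\le j\le2M\le4t/(n+\sqrt t)\le4\sqrt t .
\]
Thus $n+j\le5t$. Since $\partial_d\zeta(t,d)\le d/t$, we also have $\zeta(t,n+j)-\zeta(t,n)\le j(n+j)/t\le16$. By \eqref{e:Pang} and $N\ge n^2/(3t)$,
\[
\mathcal R\ge c\,\frac M{\sqrt t}\,e^{-\zeta(t,n)}\ge\frac{c\,e^{-\zeta(t,n)}}{1+n/\sqrt t}\ge c\,\Psi(t,r).
\]

\textbf{Case 2.} $t<n$. Now $N\ge(\sqrt2-1)n$, so \eqref{e:Pang} gives $q_t(n)\ge c\,\Psi(t,n)$. If $\alpha=0$, we take $B_1=\{0\}$ and $B_2=\{n\}$ in $\Z$.

If $\alpha>0$, take the part $\{j\le n\}$ of $\Z$ and join $n$ to a new vertex $r$ by an edge of weight $1/(2\alpha^2)$. Let $B_1=\{0\}$ and $B_2=\{r\}$. Until it reaches $n$, the walk from $0$ is the walk on $\Z$. Starting at $n$, the probability that it is at $r$ at time $v$ and has not jumped to $n-1$ is at least
\[
e^{-v/2}\cdot\tfrac12\big(1-e^{-v/\alpha^2}\big)\ge\tfrac12e^{-v/2}\frac v{v+\alpha^2}.
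\]
Put $h=t/(4n)<1/4$. From $I_n'=I_{n+1}+\frac nuI_n\le(1+\frac nu)I_n$ we get $q_u(n)\ge(u/t)^nq_t(n)\ge q_t(n)/2$ for $t-2h\le u\le t$. The strong Markov property gives
\[
\mathcal R=p_t(0,r)\ge c\int_{t-2h}^{t-h}\frac nu\,q_u(n)\,\frac h{h+\alpha^2}\,du\ge\frac{c\,q_t(n)}{1+4n\alpha^2/t}\ge c\,\Psi(t,r).
\]

It remains to prescribe $\lambda$. There are regular trees $T$, with $m=1$ and constant edge weights, whose spectrum starts at $\lambda$ and whose weighted degree $D_T>\lambda$ is as close to $\lambda$ as we wish. For $\lambda>0$ this holds because the bottom of the spectrum of the $j$-regular tree is $(1-2\sqrt{j-1}/j)D_T$. For $\lambda=0$ take $\Z$ with small weights.

Form the Cartesian product of one of the above graphs with $T$, pull back $\rho$ from the first factor, and use the sets $B_i\times\{o\}$ for a vertex $o$ of $T$. The pseudo metric is still intrinsic, and the spectrum starts at $\lambda$. The ratio $\mathcal R$ is multiplied by $p_t^T(o,o)\ge e^{-D_Tt}$. Letting $D_T\to\lambda$ finishes the proof.
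\end{proof}

For integer $r=d$ we have only used $\Z$. Rescale its weights so that its weighted degree is $D_m-D_T$. Then the product with $T$ has weighted degree $D_m$, and
\[
\mathcal R\ge c\,e^{-D_Tt}\,\Psi((D_m-D_T)t,d).
\]
As $D_T\to\lambda$, this proves the optimality in Corollary \ref{c:bounded}.

\subsection{From Jacobi matrices to intrinsic metrics}
The lower bounds in Theorem \ref{t:asym} come from the next lemma.

\begin{lemma}\label{l:real}
Let $0=x_0<\dots<x_L$ satisfy $x_j-x_{j-1}\le1$ and $x_L\ge r$. Let $J$ be a positive semidefinite tridiagonal matrix, indexed by $0,\dots,L$, with negative entries next to the diagonal. Suppose that the matrix $S_{ij}=|J_{ij}|(x_i-x_j)^2$ has norm at most $1$. Then $\Phi(t,r)\ge(e^{-tJ})_{0L}$. This remains true if in the definition of $\Phi$ one only allows infinite locally finite graphs, intrinsic pseudo metrics and single vertices.
\end{lemma}
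\begin{proof}
Let $h>0$ be the Perron vector of $S$, so that $Sh\le h$. Put $m(i)=h_i^2$ and $\mu_{ij}=|J_{ij}|h_ih_j$ for $i\ne j$. On this path $|x_i-x_j|$ is intrinsic. Conjugation by $h$ identifies $J$ with $-\Delta+W$, where $W_i=(Jh)_i/h_i$.

Choose $\Lambda>0$ such that all $c_i=m(i)(\Lambda+W_i)$ are positive. For each $i$ take a $3$-regular tree with constant measure $M$ and constant edge weights, chosen so that its spectrum starts at $\Lambda$. Join one of its vertices $o_i$ to $i$ by an edge of weight $c_i$, and place the whole tree at the point $x_i$. The resulting pseudo metric is intrinsic and has jump size at most $1$.

In the new graph, the negative Dirichlet Laplacian of the path is unitarily equivalent to $J+\Lambda$. Hence $\sqrt{m(0)m(L)}\,p_t(0,L)\ge e^{-\Lambda t}(e^{-tJ})_{0L}$. Moreover
\[
Q(u)\ge\Lambda\|u\|^2-2\sum_ic_i|u(i)u(o_i)|\ge\Big(\Lambda-\max_i\frac{c_i}{\sqrt{m(i)M}}\Big)\|u\|^2 .
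\]
So $\lambda\ge\Lambda-o(1)$ as $M\to\infty$, and the lemma follows.
\end{proof}

\subsection{The tail range}
Define $\sigma>0$ by
\[
\sigma^2=-n\ell''(a)=\frac{t\cosh\kappa}{\sinh^2\kappa}=\frac N{a^2}\cdot\frac{a+1}{a+2}.
\]
Then $n\ell'(a)=t$, $\ N/2\le a^2\sigma^2\le N$ and $\sigma/t\le N^{-1/2}$. Theorem \ref{t:asym}(a) states that
\begin{equation}\label{e:goal}
\Phi(t,r)=(1+o(1))\,\frac{e^{at}R^*(a)}{\sqrt{2\pi}\,\sigma}\qquad\text{as }N\to\infty .
\end{equation}

\begin{proof}[Proof of the upper bound in \eqref{e:goal}]
Fix $0<\beta_0\le\pi/6$ and put $c_0=\cos\beta_0$. Define $\phi_0\in(0,\beta_0)$ by $\tan\phi_0=\tanh\kappa\tan\beta_0$. Let $\Gamma$ consist of the elliptic arc
\[
z(\phi)=\cosh(\kappa+i\phi)-1,\qquad|\phi|\le\phi_0,
\]
and the two tangent rays that continue it to infinity. It winds around $(-\infty,0]$, so
\[
e^{-tH}=\frac1{2\pi i}\int_\Gamma e^{tz}(H+z)^{-1}dz .
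\]

At $z\in\Gamma$ let $e^{i\beta}$ be the outer unit normal. On the arc $\beta=\arg\sinh(\kappa+i\phi)$, that is $\tan\phi=\tanh\kappa\tan\beta$. On the rays $\beta=\pm\beta_0$. So $c=\cos\beta\ge c_0$. On the arc we have equality in \eqref{e:CS} with $l=\kappa$, and along each ray $\re(e^{-i\beta}z)$ is constant. Hence $b=\re(e^{-i\beta}z)$ satisfies $\ell_c(b)=\kappa$ on all of $\Gamma$. In particular $b\ge a$.

By Proposition \ref{p:res} and Lemma \ref{l:ell}(c), and then by Lemma \ref{l:ell}(b),
\begin{align*}
D_\theta&\ge(n-2)\kappa+\ell_c(b\alpha^2)+2\ell_c(\theta b)\\
&\ge(n-2)\kappa+\ell(a\alpha^2)+2\ell(\theta a)+3\log c_0 .
\end{align*}
Minimizing over $\theta$ in \eqref{e:res}, we get $\off{(H+z)^{-1}}\le c_0^{-3}R^*(a)$ on $\Gamma$.

On the arc, $|z'(\phi)|=\sinh\kappa\cos\phi/\cos\beta\le\sinh\kappa/c_0$ and $\re z\le a-\frac12c_0\phi^2\cosh\kappa$. On the rays, $\re z$ starts below $a$ and decreases at the rate $\sin\beta_0$. Therefore
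\[
\frac1{2\pi}\int_\Gamma e^{t\re z}|dz|\le\frac{e^{at}}{c_0^{3/2}\sqrt{2\pi}\,\sigma}+\frac{e^{at}}{\pi t\sin\beta_0}
\le\frac{e^{at}}{\sqrt{2\pi}\,\sigma}\Big(c_0^{-3/2}+\frac1{\sqrt N\sin\beta_0}\Big).
\]
Let $N\to\infty$ and then $\beta_0\to0$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{e:goal}]
We use exponential tilting and a local limit argument. Since $n\ge N$, we may assume $r\ge2$. Let $J$ be the matrix of $-\Delta$ on the path of Proposition \ref{p:ext}, in the orthonormal basis $\one_{\{j\}}/\sqrt{m(j)}$. Put $F(u)=(e^{-uJ})_{0L}$. By Lemma \ref{l:real}, $\Phi(t,r)\ge F(t)$.

Let $y_0,\dots,y_L\ge0$ be the eigenvalues of $J$. By Cramer's rule,
\[
R(z):=\int_0^\infty e^{-zu}F(u)\,du=\frac{\mathrm{const}}{\prod_j(z+y_j)} .
\]
So $e^{-au}F(u)/R(a)$ is the density of a sum $Z$ of independent exponential random variables with rates $a+y_j$. By \eqref{e:Rstar} and Proposition \ref{p:ext}, $R\le R^*$ on $(0,\infty)$, with equality at $a$. It therefore suffices to show that the density of $Y=(Z-t)/\sigma$ at $0$ is at least $(1+o(1))/\sqrt{2\pi}$.

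Write
\[
Y=\bar Y+\sum_j\epsilon_j(E_j-1),\qquad\epsilon_j=\frac1{\sigma(a+y_j)},\qquad v=\sum_j\epsilon_j^2,
\]
where $\bar Y=\E Y$ and the $E_j$ are independent standard exponential variables. Note that $\max_j\epsilon_j\le1/(a\sigma)\to0$.

Fix $x\in\R$ and put $a'=a-x/\sigma$, so that $a'/a\to1$. By \eqref{e:KLip} and Lemma \ref{l:ell}(a), the factor $K(a)a^{-1}e^{-\ell(a\alpha^2)}$ changes by $1+o(1)$ when $a$ is replaced by $a'$. Also $\ell''(y)=-(y+1)(y^2+2y)^{-3/2}$ equals $(1+o(1))\ell''(a)$ between $a$ and $a'$. By Taylor's formula,
\[
\E e^{xY}=e^{-xt/\sigma}\frac{R(a')}{R(a)}\le e^{-xt/\sigma}\frac{R^*(a')}{R^*(a)}=e^{x^2/2+o(1)} .
\]
On the other hand $\log\E e^{xY}=x\bar Y+(1+o(1))vx^2/2$. Using this for $x$ and $-x$ gives $\limsup v\le1$. Using it for small $|x|$ gives $\bar Y\to0$.

Next we bound $v$ from below. By \eqref{e:main}, Lemma \ref{l:ell}(c) and $K\ge1/2$, the density of $Z$ at $u$ is at most $4a/\sqrt{\pi au}$. Using this for $u\ge t/2$, we see that the density of $Y$ is at most $4$ on $[-1,1]$ when $N$ is large. Thus $\mathbb P(|Y|\le1/16)\le1/2$, and $\liminf v>0$.

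For fixed $\xi\in\R$ we now have $\E e^{i\xi Y}=e^{-v\xi^2/2}+o(1)$. As soon as $\max_j\epsilon_j^2\le v/2$, we have $\sum_{i<j}\epsilon_i^2\epsilon_j^2\ge v^2/4$, and so
\[
|\E e^{i\xi Y}|=\prod_j(1+\xi^2\epsilon_j^2)^{-1/2}\le(1+v\xi^2/2)^{-1}.
\]
By Fourier inversion and dominated convergence, the density of $Y$ at $0$ is $(1+o(1))/\sqrt{2\pi v}$. Since $\limsup v\le1$, the proof is complete.
\end{proof}

\subsection{The central range}
Bounding the entries of $f(J)$ by the error of polynomial approximation to $f$ is a classical idea, see \cite{DMS}. For the lower bound we need the matrices on which this is an equality. They are the persymmetric Jacobi matrices of de Boor and Golub \cite{dBG}. We also use the standard fact that an entire function of exponential type at most $x$ which is bounded on $\R$ satisfies $|\psi(w)|\le e^{x|\im w|}\sup_\R|\psi|$.

\begin{proof}[Proof of Theorem \ref{t:asym}(b)]
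Note that $t\to\infty$. We begin with the upper bound. Since $\|e^{-tH}-\frac12\|\le\frac12=\mathcal A(0)$, we may assume $x>0$. Let $\psi$ be as in \eqref{e:K}, with finite error $E$. For $0<\epsilon<1$ put
\[
\psi_\epsilon(w)=\psi((1-\epsilon)w)\Big(\frac{\sin(\epsilon xw/4)}{\epsilon xw/4}\Big)^2 .
\]
Its error $E_\epsilon=\sup_\R|e^{-\xi^2/2}-\psi_\epsilon(\xi)|$ satisfies $\limsup_{\epsilon\to0}E_\epsilon\le E$. For $y\ge1$ we have $\int_\R|\psi_\epsilon(\xi+iy)|\,d\xi\le C_\epsilon e^{(1-\epsilon/2)xy}$. Apply Proposition \ref{p:calc} to $\psi_\epsilon(\sqrt t\,\cdot)$ with $k=y/\sqrt t$. With Lemma \ref{l:ell}(c) this gives
\[
\Phi(t,r)\le E_\epsilon+C_\epsilon\exp\big((1-\epsilon/2)xy-r\,\ell(y^2/2t)\big).
\]
Here $r\,\ell(y^2/2t)\to xy$. Let $r\to\infty$, then $y\to\infty$, then $\epsilon\to0$. We obtain $\limsup\Phi(t,r)\le E$, and hence $\limsup\Phi(t,r)\le\mathcal A(x)$.

For the lower bound let $L=n+1$. Let $P$ be the best uniform approximation to $e^{-ty}$ on $[0,2]$ among polynomials of degree at most $n$, and let $E'$ be its error. By Chebyshev's theorem, $e^{-ty}-P(y)$ takes the values $\pm E'$ alternately at some points $y_0<\dots<y_L$ of $[0,2]$. Put $\Pi(y)=\prod_j(y-y_j)$, and let $w_j$ be the probability weights proportional to $1/|\Pi'(y_j)|$.

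Let $J$ be the Jacobi matrix with negative off-diagonal entries whose spectral measure at the index $0$ is $\sum_jw_j\delta_{y_j}$. Its normalized eigenvectors satisfy $\phi_j(0)^2=w_j$. By Cramer's rule $((J-y)^{-1})_{0L}$ is a constant multiple of $1/\Pi(y)$, so $\phi_j(0)\phi_j(L)=C(-1)^jw_j$. Since $\sum_j\phi_j(L)^2=1$, we have $|C|=1$. As $P(J)_{0L}=0$ and $e^{-tJ}$ has nonnegative entries,
\[
(e^{-tJ})_{0L}=\Big|\sum_j(-1)^jw_j\big(e^{-ty_j}-P(y_j)\big)\Big|=E' .
\]
For $x_j=j$ the matrix $S$ of Lemma \ref{l:real} is $\frac12(UJU-J)$, where $U=\mathrm{diag}((-1)^j)$. It has norm at most $1$ because $\|J-1\|\le1$. Hence $\Phi(t,r)\ge E'$.

The even entire functions $P(1-\cos(w/\sqrt t))$ are bounded by $2e^{n|\im w|/\sqrt t}$. Pass to a subsequence along which $E'$ tends to its lower limit and these functions converge locally uniformly. The limit $\psi$ is even and of exponential type at most $x$. Since $t(1-\cos(\xi/\sqrt t))\to\xi^2/2$, it satisfies $|e^{-\xi^2/2}-\psi(\xi)|\le\liminf E'$ on $\R$. Thus $\liminf\Phi(t,r)\ge\mathcal A(x)$.
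\end{proof}

\subsection{Arbitrary jump size}
Recall that without any assumption on the jump size the optimal bound is $\Phi(t/r^2,1)$. By Theorem \ref{t:order} it is of order $t/(t+r^2)$. For $t\ge\frac43r^2$ we can give its exact value.

\begin{prop}\label{p:two}
If $t\ge4/3$, then $\Phi(t,1)=\frac12(1-e^{-2t})$.
\end{prop}
\begin{proof}
The graph with two vertices and $\mu=m=\rho=1$ attains this value. For the upper bound let $b=2/(e^t-1)$, and apply Proposition \ref{p:res} with $z=b$, $\beta=0$ and $\theta^2=b/(2+2b)$. Every edge has length at least $\ell(\theta^2b\rho^2)$. By Lemma \ref{l:ell}(c), $D_\theta\ge\ell(\theta^2b)=\log(1+b)$. Hence
\[
\off{(H+b)^{-1}}\le\frac1{b(b+2)}=\frac12\Big(\frac1b-\frac1{b+2}\Big).
\]
Put $g(y)=e^{-ty}-tb^2/(y+b)$. The log-concave function $(y+b)e^{-ty/2}$ equals $b$ at $y=0$ and at $y=2$. So $g$ decreases on $[0,2]$ and increases to $0$ on $[2,\infty)$. Also $g(0)=1-tb\ge0$, because $e^t-1\ge2t$ for $t\ge4/3$. Thus $g(2)\le g\le g(0)$ on $[0,\infty)$. Subtracting a constant from $g$ does not change $\off{g(H)}$, so this norm is at most $\frac12(g(0)-g(2))$. Since $e^{-tH}=g(H)+tb^2(H+b)^{-1}$, the two bounds add up to $\frac12(1-e^{-2t})$.
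\end{proof}

We do not know whether the same formula holds for $t<4/3$.

\end{document}
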